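\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tM}{\widetilde M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}

\title[Boundary Torsion and Topology]{Boundary Torsion and Topology\\ of Locally Convex Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Ghomi's four vertex theorem for locally convex disks to a sharp estimate for locally convex surfaces of any topology, by means of an exact Bose formula for their maximal caps. The disk turns out to be the only surface which forces any vertices. Every other compact connected orientable surface with boundary in $\R^3$ is isotopic to one of constant positive curvature whose boundary torsion never vanishes. We also give a necessary and sufficient condition for a closed curve with finitely many vertices to bound an immersed positively curved surface of given genus.
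\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Must a closed space curve which bounds a surface of positive curvature have a \emph{vertex}, that is, a zero of its torsion $\tau$? Rosenberg \cite{rosenberg} raised the question of vertices in connection with Yau's problem \cite[\#26]{yau} of describing the boundaries of positively curved disks. Ghomi \cite{G} proved that the boundary of a locally convex disk has at least four. He observed that an annulus may have none, and left open the case of surfaces of higher genus with connected boundary \cite[Ex.~7.5]{G}. In this paper we find the optimal estimate for every topological type.

Throughout, $M$ is a compact connected surface with $\p M\neq\emptyset$. A continuous locally injective map $f\colon M\to\R^3$ is \emph{locally convex} if every point has a neighborhood whose image lies on the boundary of a convex body. We call $f$ \emph{admissible} if, in addition, $f|_{\p M}$ is a regular $\C^3$ curve without inflections, and no boundary point has a neighborhood with planar image. These are the hypotheses of \cite{G}, without simple connectivity.

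A \emph{cap} is a convex piece of $M$ cut off by a plane (Section \ref{sec:prelim}). Each point of $\p M$ lies in a unique maximal cap $C$, whose \emph{rank} is the number of components of $C\cap\p M$. Let $\cS$ be the number of these caps which have rank $1$, and $\cT$ be the sum of $\operatorname{rank}(C)-2$ over those of rank at least $3$. Let $\cV$ be the total number of sign changes of $\tau$ on $\p M$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $f\colon M\to\R^3$ be admissible, and suppose that $M$ is not itself a cap. Then
\begin{equation}\label{eq:main}
\cV\;\geq\; 2\cS\;\geq\; 2\cT+4\chi(M).
\end{equation}
Furthermore, if $\cS$ is finite, then
\begin{equation}\label{eq:bose}
\cS-\cT=2\chi(M).
\end{equation}
\end{thm}

For a disk, \eqref{eq:main} is the estimate in the full version of Ghomi's theorem \cite[Thm.~6.16]{G}, while the equality \eqref{eq:bose} was conjectured in \cite[Note~6.4]{G}. In higher genus the equality gives a new obstruction:

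\begin{cor}
Let $f\colon M\to\R^3$ be admissible, where $M$ is orientable and $\p M$ is connected. If $\tau\not\equiv0$, then either $\tau$ changes sign at least four times, or $\cT\geq2$. In the latter case the boundary curve has two tritangent planes, or a plane tangent at four points.
\end{cor}
\begin{proof}
Since $\tau\not\equiv 0$, $M$ is not a cap. If $\cV<4$, then by \eqref{eq:main} $\cS$ is finite and $M$ is not a disk. So $\chi(M)\leq-1$, and \eqref{eq:bose} gives $\cT\geq 2$. The plane of a cap $C$ is tangent to the boundary curve along $C\cap\p M$.
\end{proof}

Our second result shows that \eqref{eq:main} is attained for every value of $\cS$ which it allows, and in every isotopy class, even among surfaces of constant curvature.

\begin{thm}\label{thm:sharp}
Let $M\subset\R^3$ be a smooth embedded compact connected orientable surface with $\p M\neq\emptyset$, and $s\geq\max\{0,2\chi(M)\}$ be an integer. Then $M$ is isotopic to a smooth embedded surface with Gauss curvature $K\equiv1$ whose boundary torsion has exactly $2s$ zeros, and for which
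$$
\cV=2s,\qquad \cS=s,\qquad \cT=s-2\chi(M).
$$
In particular, unless $M$ is a disk, it is isotopic to a surface with $K\equiv 1$ whose boundary torsion is everywhere positive.
\end{thm}

So the answer to the opening question is no. There are embedded counterexamples of every positive genus, and their boundaries represent every knot type. Curves in the plane or the sphere behave quite differently. Pinkall \cite{pinkall} showed that a closed curve bounding an immersed surface of any genus in the plane has four vertices, and for positive genus there are even six vertex theorems \cite{cairns,umehara6}.

Finally, the structure behind \eqref{eq:bose} characterizes the curves which bound. In Section \ref{sec:span} we define a \emph{zipper} of a closed curve. It consists of finitely many convex polygons inscribed in the curve, called \emph{faces}, and a pairing of the remaining arcs by bitangent planes. The definition involves only the curve.

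\begin{thm}\label{thm:yau}
Let $\gamma$ be a smooth closed curve in $\R^3$ with no inflections and finitely many vertices. Then $\gamma$ bounds a smooth immersed compact surface of genus $g$ with $K>0$ if and only if, for one of its two orientations, $\gamma$ has a zipper whose faces $P$ satisfy $\sum(\#P-2)=4g-2$.
\end{thm}

Here $K>0$ is required up to the boundary, so a curve with an inflection never bounds. For $g=0$ we thus obtain an answer to the spanning question of Yau, in the form discussed in \cite{G}, for generic curves and for all nonplanar analytic ones. We do not treat curves with infinitely many vertices, nor do we decide when the spanning surface can be embedded.

The proof of Theorem \ref{thm:main} builds on the theory of caps in \cite{G}. The counting argument descends from H.~Kneser \cite{kneser}, Bose \cite{bose}, and Umehara \cite{umehara}, who derived equality in Bose's formula on the circle from a semicontinuity axiom. We prove that caps have this semicontinuity, and then replace them by hyperbolic convex hulls, in the spirit of the decomposition of M\"obius manifolds by maximal balls \cite{kp}. For Theorem \ref{thm:sharp} we thicken a graph, following Gluck and Pan \cite{gluckpan}, who showed that every such $M$ is isotopic to a positively curved surface. The main new ingredient is a spherical triangle which joins three ribbons without creating a vertex. For Theorem \ref{thm:yau} we span the curve by a developable surface and inflate it.

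Ghomi's theorem extends that of Sedykh \cite{sedykh} on convex space curves. It was later approached through Monge--Amp\`ere equations by Chen, Wang, and Zhou \cite{cwz}, and a companion result for star-shaped curves appears in \cite{G19}. Simple connectivity is also decisive for extrema of geodesic curvature on abstract surfaces of constant curvature \cite{G11}. Immersed solutions of the Plateau problem for constant positive curvature were obtained in \cite{guanspruck,trudingerwang}. For developable surfaces enveloped by the bitangent planes of a curve, see \cite{aac,rs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
Smooth means $\C^\infty$. The Frenet frame of a curve $\gamma$ is $T$, $N$, $B$, and ``$\tau>0$'' includes the absence of inflections. Until the end of Section \ref{sec:proof}, $f$ is admissible, $M$ is not a cap, and $\gamma:=f|_{\p M}$. Affine functions on $\R^3$ are regarded as functions on $M$ by composing with $f$.

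Following \cite{G}, a \emph{cap} is a compact set $C\subset M$ which $f$ maps injectively onto one of the following:
\begin{itemize}
\item A disk on the boundary of a convex body, which meets a plane $H$ exactly along its boundary curve, or \emph{rim}.
\item A convex subset of a plane $H$. Here we also require that $f(U-C)$ lie strictly on one side of $H$, for some neighborhood $U$ of $C$.
\end{itemize}
Caps of the second kind are \emph{degenerate}. A \emph{height function} of $C$ is an affine function $h$ with unit gradient which vanishes on $H$, is nonnegative on $C$, and is negative on $U-C$ for a neighborhood $U$ of $C$. Then $C$ is a component of $\{h\geq0\}$, and $h=0$ on $C\cap\p M$.

\subsection{Basic properties of caps}
We use the following results of \cite{G}, numbered as in the arXiv version. Sections 3--5 of that paper apply to any compact connected $M$ with boundary \cite[Sec.~2.4.4]{G}, and its Lemma 6.10 is a local statement.

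\begin{prop}[\cite{G}]\label{prop:G}\leavevmode
\begin{enumerate}
\item[(i)] \emph{(Prop.~4.1)} Every cap has a height function.
\item[(ii)] \emph{(Thm.~4.12, Prop.~4.14)} Let $h$ be affine with unit gradient. If a component of $\{h>0\}$ misses $\p M$, then its closure is a cap with height function $h$. So is any component $C$ of $\{h\geq0\}$ which meets $\inte(M)$ and has $h=0$ on $C\cap\p M$.
\item[(iii)] \emph{(Thm.~3.3)} If a plane $H$ locally supports $f$ at $q\in\inte(M)$, then the component of $f^{-1}(H)$ containing $q$ is a cap.
\item[(iv)] \emph{(Prop.~5.3, Lem.~6.10)} The tangent cone of $f$ at $p\in\p M$ is a half-plane bounded by the tangent line of $\gamma$, and its plane locally supports $f$. If $\nu$ is the inward unit conormal and $n$ the outward unit normal, then $\nu\times n$ is continuous on $\p M$.
\item[(v)] \emph{(Sec.~5.3)} Each $p\in\p M$ lies in a cap $C_p$ which contains all caps through $p$. It has a height function with gradient
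$$
m=\cos\theta\, n+\sin\theta\,\nu,\qquad 0\leq\theta\leq\pi,
$$
where $\theta=0$ exactly when $C_p$ is degenerate. If $\theta>0$, the rim lies on the side of the tangent line to which $\cos\theta\,\nu-\sin\theta\, n$ points.
\end{enumerate}
\end{prop}

By \emph{maximal caps} we mean the caps $C_p$, and those of rank $1$ are \emph{singular}. The sets $C_p\cap\p M$ partition $\p M$. None of them contains a whole component of $\p M$, for such a cap would be open and closed in $M$.

We orient $\p M$ by $T=\nu\times n$. Then the last vector in (v) is $m\times T$. Since $\la B,\nu\ra=-\la N,n\ra\geq0$, we may write $B=\cos\beta\,n+\sin\beta\,\nu$ with $0\leq\beta\leq\pi$. The height function of $C_p$ has a local maximum along $\p M$ at $p$, so
\begin{equation}\label{eq:angle}
\la m,N\ra=\sin(\theta-\beta)\leq0.
\end{equation}

\subsection{Strips}
Curves without inflections lie on positively curved strips \cite{gluckpan,G01}. We need this fact in the following form.

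\begin{lem}\label{lem:strip}
Let $c$ be a smooth unit speed curve, and $n$ be a smooth unit normal field along it with $\la n,c''\ra<0$. Consider the surfaces
$$
(t,v)\longmapsto c(t)+v\,n(t)\times c'(t)-G(t,v)\,n(t),\qquad G=O(v^2).
$$
There is a unique choice of the Taylor coefficients of $v^2$, $v^3$, $v^4$ in $G$ for which $K=1+O(v^3)$.
\end{lem}
\begin{proof}
Let $k:=-\la n,c''\ra>0$. Then $K(t,0)=k\,G_{vv}(t,0)-\la (n\times c')',n\ra^2$. For $i=1$, $2$, the derivative $\p_v^iK(t,0)$ equals $k\,\p_v^{i+2}G(t,0)$ plus terms determined by $c$, $n$, and the lower coefficients. So we may solve for the coefficients in turn.
\end{proof}

\section{Structure of Maximal Caps}
Here we establish the three properties of maximal caps on which the main theorem rests.

\subsection{Semicontinuity}
The first is the property proposed in \cite[Note~6.4]{G}.

\begin{prop}\label{prop:usc}
For every neighborhood $U$ of $C_p$, we have $C_{p'}\subset U$ whenever $p'\in\p M$ is sufficiently close to $p$.
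\end{prop}
\begin{proof}
Let $p_i\to p$, and let $h_i$ be height functions of $C_i:=C_{p_i}$. After passing to a subsequence, $h_i\to h$, and $C_i$ converges in the Hausdorff sense to a connected set $L\ni p$ on which $h\geq0$. It is enough to show that $L$ lies in some cap, for then $L\subset C_p$.

(\emph{Case 1}) Suppose that $h(q)>0$ for some $q\in L$, and let $X$ be the component of $\{h>0\}$ containing $q$. Let $Y\subset X$ be any compact connected neighborhood of $q$. For large $i$, $Y$ meets $C_i$ and $h_i>0$ on $Y$, so $Y\subset C_i-\p M$. Hence $X$ misses $\p M$. By Proposition \ref{prop:G}(ii), its closure is a cap and a component of $\{h\geq0\}$. This cap contains $L$.

(\emph{Case 2}) Suppose that $h\equiv0$ on $L$, and $L\neq\{p\}$. Then $d_i:=\max_{C_i}h_i\to0$. Each point of $\conv f(C_i)$ is within distance $d_i$ of $f(C_i)$, so $f(L)$ is convex. It is not a point, because $f$ is locally injective. Since $\gamma$ has no inflections, it meets any line in a finite set. Therefore $L$ contains a point $q\in\inte(M)$.

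Let $W$ be a neighborhood of $q$ which $f$ maps homeomorphically onto an open subset of the boundary of a convex body $\Omega$. We claim that the plane $\{h=0\}$ supports $\Omega$. If not, there are $o$, $y\in\inte(\Omega)$ with $h(o)<0<h(y)$. Take $q_i\in C_i$ converging to $q$, and project the segment
$$
(1-t)f(q_i)+ty,\qquad 0\leq t\leq t_0,
$$
radially from $o$ to $\p\Omega$. For a small fixed $t_0>0$ and all large $i$, this gives a path in $f(W)$. On the segment $h_i\geq t\,h_i(y)\geq 0>h_i(o)$, so the projection does not decrease $h_i$. Thus the path lifts to $C_i$, and $d_i\geq t_0h_i(y)$. This contradicts $d_i\to0$, and proves the claim. Now $L$ lies in a cap by Proposition \ref{prop:G}(iii).
\end{proof}

\subsection{Nesting in the universal cover}
Give $M$ an auxiliary hyperbolic metric with strictly convex boundary. For instance, take a round disk, or a neighborhood of the convex core of a complete hyperbolic surface with funnel ends. The universal cover $\tM$ is then a strictly convex subset of the Klein model, and its closure in the plane is a convex disk.

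Each cap lifts homeomorphically to $\tM$, and each lift is a component of $\{h\geq0\}$, where $h$ is the height function. The sets in which the lifts of maximal caps meet $\p\tM$ will be called \emph{parts}. They are compact, and they partition $\p\tM$. We write $[t]$ for the part containing $t$. Proposition \ref{prop:usc} holds in $\tM$ as well, since a small neighborhood of a cap lifts along with it.

\begin{prop}\label{prop:nested}
No two points of a part separate two points of another part in the boundary of the closure of $\tM$. Consequently, distinct parts have disjoint convex hulls in $\tM$.
\end{prop}

The proof uses the fact that a plane cuts a cap into at most two pieces.

\begin{lem}\label{lem:tpp}
If $C$ is a cap and $\ell$ is an affine function, then $C\cap\{\ell>0\}$ is path connected, and $C\cap\{\ell\geq0\}$ is connected.
\end{lem}
\begin{proof}
This is clear if $C$ is degenerate. Otherwise identify $C$ with $f(C)$. Then $\p\conv(C)=C\cup D$, where $D$ is the planar convex disk bounded by the rim. Two points of $C\cap\{\ell>0\}$ are joined by a path in $\p\conv(C)\cap\{\ell>0\}$. The portion between its first and last visits to $D$ may be replaced by an arc of the connected set $\p D\cap\{\ell>0\}$. Finally, $C\cap\{\ell\geq0\}$ is the nested intersection of the closures of the connected sets $C\cap\{\ell>-\epsilon\}$.
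\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nested}]
Let $A_1$, $A_2$ be distinct parts, with lifted caps $C_1$, $C_2$ and height functions $h_1$, $h_2$. It suffices to place $A_1$ and $A_2$ in disjoint path connected subsets of $\tM$. So we may assume that $C_1\cap C_2\neq\emptyset$. Then the connected set $C_1\cap\{h_2\geq0\}$ meets $C_2$, and therefore lies in $C_2$. As $A_1$ misses $C_2$, it follows that $h_2<0=h_1$ on $A_1$. Thus $A_1\subset C_1\cap\{h_1>h_2\}$, and likewise $A_2\subset C_2\cap\{h_2>h_1\}$. These two sets are disjoint, and they are path connected by Lemma \ref{lem:tpp}.
\end{proof}

Kneser's halving argument now applies in $\tM$:

\begin{cor}\label{cor:kneser}
Let $I\subset\p\tM$ be an open arc which misses a part $A$ and has both end points in $A$. Then $I$ contains a connected part.
\end{cor}
\begin{proof}
By Proposition \ref{prop:nested}, any part which meets $I$ lies in $I$. If the part through the midpoint of $I$ is disconnected, then it bounds an arc of the same kind as $I$, which is at most half as long and has its closure in $I$. Repeating this, we either reach a connected part, or obtain arcs which shrink to a point $t$. In the latter case $[t]=\{t\}$.
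\end{proof}

\subsection{Singular caps}
For disks, the next result is contained in \cite[Secs.~6.2--6.4]{G}. We give a condensed form of that argument, which shows that the topology of $M$ plays no role.

\begin{prop}\label{prop:sign}
Let $C$ be a singular maximal cap, and $A:=C\cap\p M$. Then $m=B$ on $A$. Furthermore, $\tau$ takes positive values arbitrarily shortly before $A$, and negative values arbitrarily shortly after $A$. In particular $\cV\geq2\cS$.
\end{prop}
\begin{proof}
Let $p\in A$, and let $h$ be the height function in Proposition \ref{prop:G}(v). If $\theta=\pi$, then $h\geq0$ near $p$, so $C$ is a neighborhood of $p$. Thus $\gamma$ runs along the rim near $p$, which gives $N=m\times T$, or $m=B$. So assume that $\theta<\pi$. Then $\theta\leq\beta$ by \eqref{eq:angle}, and we must show that $\theta=\beta$.

Suppose first that $A$ is an arc. If $C$ were degenerate, it would be a planar disk containing a neighborhood of a boundary point, which admissibility excludes. So $\theta>0$. Since $\la m,N\ra=0$ along $A$, we get $\theta=\beta$.

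Next suppose that $A=\{p\}$ and $\theta<\beta$. Let $U$ be a compact neighborhood of $C$ with $h<0$ on $U-C$, and set
$$
\ell:=\la f-f(p),m\times T\ra,\qquad h_\epsilon:=h+\epsilon\ell.
$$
By \eqref{eq:angle}, either $\la m,N\ra<0$, or else $\theta=0$, $\beta=\pi$, and $m\times T=-N$. In both cases, for small $\epsilon>0$, $h_\epsilon$ is negative on $(U\cap\p M)-\{p\}$ and on the frontier of $U$. So the component $C'$ of $\{h_\epsilon\geq0\}$ through $p$ meets $\p M$ only at $p$.

If $\theta>0$, then $C'$ contains the rim of $C$, and a neighborhood of each rim point where $\ell>0$. If $\theta=0$, then $h_\epsilon>0$ just beyond $p$ on the normal section of the surface, since that curve leaves $f(p)$ in the direction $\nu$. By Proposition \ref{prop:G}(ii), $C'$ is in either case a nondegenerate cap through $p$ which is not contained in $C$. This contradiction shows that $m=B$.

Now use the Frenet frame at the final point of $A$ to write $\gamma=(x,y(x),z(x))$. Then $y''>0$, $z(0)=z'(0)=z''(0)=0$, and $\tau$ has the sign of $(z''/y'')'$. Since $z=h<0$ for small $x>0$, there are arbitrarily small $x>0$ with $z''<0$, and hence also some with $\tau<0$. In the corresponding coordinates at the initial point of $A$, we have $z<0$ for small $x<0$, which yields points with $\tau>0$ in the same way. Distinct singular caps meet $\p M$ in disjoint closed sets, so $\cV\geq2\cS$.
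\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
By Proposition \ref{prop:sign}, it remains to compare $\cS$ with $\cT+2\chi(M)$.

\subsection{The inequality}
Take a finite nonempty family of maximal caps $C_j$, and choose $r_j\geq1$ points in distinct components of $C_j\cap\p M$. In each lift of $C_j$ form the convex hull of the chosen points. By Proposition \ref{prop:nested}, these hulls project to disjoint embedded polygons in $M$, which may be segments or points. They meet $\p M$ only at their corners.

Cut $M$ along the polygons, and discard their interiors. For each remaining piece $R$, let $e(R)\geq1$ be the number of polygon sides on $\p R$. Here a segment has two sides, and a point counts as one side. A polygon with $r$ corners raises the Euler characteristic by $r-1$ and creates $r$ sides. Therefore
\begin{equation}\label{eq:count}
\sum_R\big(2\chi(R)-e(R)\big)=2\chi(M)+\sum_j(r_j-2).
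\end{equation}

To show that $\cS\geq\cT+2\chi(M)$, we may assume that $\cS<\infty$. Then some maximal cap has rank at least $2$, since a circle is not a finite disjoint union of proper closed subsets. Apply \eqref{eq:count} with all $r_j\geq2$. A term on the left is positive only if $R$ is a disk with $e(R)=1$, and then it equals $1$. Such a disk lifts to $\tM$, where it meets $\p\tM$ in an arc joining different components of one part. By Corollary \ref{cor:kneser}, the interior of this arc contains a connected part. Distinct pieces give distinct singular caps, so
$$
\cS\geq2\chi(M)+\sum_j(r_j-2).
$$
Taking the supremum over all choices proves \eqref{eq:main}.

\subsection{The equality}\label{subsec:equality}
Suppose that $\cS<\infty$. Then $\cT<\infty$ as well. So we may choose a finite family which includes all maximal caps of rank other than $2$, and meets every component of $\p M$. Let $r_j$ be the rank of $C_j$. Then the right side of \eqref{eq:count} is $2\chi(M)+\cT-\cS$.

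Removing the parts which belong to this family from $\p\tM$ leaves a collection of bounded open arcs, which we call \emph{free}. The next lemma shows that the left side of \eqref{eq:count} vanishes, and so completes the proof of Theorem \ref{thm:main}.

\begin{lem}\label{lem:quad}
The free arcs fall into pairs $I$, $J$ such that every part meeting $I\cup J$ has one component in $I$ and the other in $J$. Each piece $R$ is a disk with $e(R)=2$, and the two arcs in which a lift of $R$ meets $\p\tM$ contain such a pair.
\end{lem}
\begin{proof}
All parts which meet a free arc have two components. So, by Corollary \ref{cor:kneser}, these components lie in different free arcs. For the same reason, the end points $a$, $b$ of a free arc $I$ lie in different parts.

For $t\in I$, let $J(t)$ be the other free arc which meets $[t]$. By Proposition \ref{prop:usc}, $[t']\subset I\cup J(t)$ for $t'$ near $t$. Hence $J(t)$ is a fixed arc $J$, which gives the pairing. As $t\to a$, the points of $[t]\cap J$ accumulate in $[a]$, again by Proposition \ref{prop:usc}. So $J$ has one end point in $[a]$, and likewise one in $[b]$.

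A geodesic from $t$ to $[t]\cap J$ misses all the polygons. Thus $I$ and $J$ lie on the boundary of the same piece $\widetilde R$ of $\tM$. Since every chord separates $\tM$, this piece has at most one side on each polygon. Its boundary arcs containing $I$ and $J$ are therefore joined by a side on the polygon of $[a]$, and by a side on the polygon of $[b]$. So $\widetilde R$ is a compact disk with two sides. A compact disk covers only itself, and the lemma follows.
\end{proof}

\section{Existence of Spanning Surfaces}\label{sec:span}
This section is devoted to Theorem \ref{thm:yau}. Let $\Gamma$ be an oriented circle, and $\gamma\colon\Gamma\to\R^3$ be a smooth unit speed curve without inflections.

\subsection{Zippers}
A \emph{face} of $\gamma$ is a finite nonempty set $P\subset\Gamma$, together with a unit vector $m$, such that the following hold for each $t\in P$.
\begin{enumerate}
\item[(F1)] Either $\la m,T(t)\ra=0$ and $\la m,N(t)\ra<0$, or else $m=B(t)$ and $\tau(t)=0$. If $P=\{t\}$, the second alternative holds.
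\item[(F2)] For every other $t'\in P$, the vector $e:=\gamma(t')-\gamma(t)$ satisfies $\la m,e\ra=0$ and $\det(T(t),e,m)>0$.
\end{enumerate}
By (F2), $\gamma(P)$ is the set of corners of a convex polygon orthogonal to $m$, possibly a segment or a point. Let $t^+\in P$ be the successor of $t$ in the counterclockwise order about $m$, with $t^+=t$ if $P=\{t\}$. A \emph{chord} is a face with two points, at both of which the first alternative in (F1) holds.

A \emph{zipper} consists of a finite nonempty family of disjoint faces, with union $F$, and a continuous orientation reversing involution $\sigma$ of $\Gamma-F$, such that
\begin{enumerate}
\item[(Z1)] $\{t,\sigma(t)\}$ is a chord for every $t\in\Gamma-F$;
\item[(Z2)] $\sigma(t)\to a^+$ as $t$ decreases to a point $a\in F$.
\end{enumerate}

\begin{note}
Faces with one point are vertices of $\gamma$, and those with three or more lie in tritangent planes. The graph of $\sigma$ lies in the zero set of
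$$
\Delta(t,t'):=\det\big(\gamma'(t),\gamma'(t'),\gamma(t')-\gamma(t)\big).
$$
At a chord both partial derivatives of $\Delta$ are nonzero, because $\la m,N\ra\neq0$ at both ends. Hence $\sigma$ is smooth, $\sigma'<0$, and on each arc $\sigma$ is determined by any one of its values.
\end{note}

\subsection{Necessity}
Suppose that $\gamma=f|_{\p M}$ has finitely many vertices, where $f$ is a smooth immersion with $K>0$. Orient $M$ by its outward normal, so that $\p M$ has the orientation of Section \ref{sec:prelim}. By Theorem \ref{thm:main}, $\cS$ and $\cT$ are finite. Since $\gamma$ has no planar arcs, each maximal cap $C$ meets $\p M$ in a finite set.

We claim that this set is a face. Since $\la n,N\ra<0$, we have $0<\beta<\pi$. So \eqref{eq:angle} shows that either $\la m,N\ra<0$ or $m=B$. In the latter case $\gamma$ lies locally on one side of its osculating plane, and $\tau=0$. Together with Proposition \ref{prop:sign}, this gives (F1). The surface contains no line segments. So a cap of rank at least $2$ is nondegenerate, and its rim is strictly convex. Now (F2) follows from Proposition \ref{prop:G}(v).

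Take the faces given by those maximal caps which have rank other than $2$, or contain a vertex of $\gamma$. This family is finite. By \eqref{eq:bose},
$$
\sum(\#P-2)=\cT-\cS=4g-2,
$$
so it is also nonempty. For $t\notin F$ define $\sigma$ by $C_t\cap\p M=\{t,\sigma(t)\}$. Then (Z1) holds, and $\sigma$ interchanges the paired arcs of Lemma \ref{lem:quad}. It is continuous by Proposition \ref{prop:usc}, and reverses orientation by Proposition \ref{prop:nested}.

If a free arc begins at $a$, then by Lemma \ref{lem:quad} its partner ends at the point of $[a]$ which follows $a$ in the cyclic order around $\tM$. This order agrees with that on the boundary of the lifted cap, whose rim runs counterclockwise about $m$. So (Z2) holds.

\subsection{Inflation}
For the converse we need to make a locally convex surface smooth and positively curved without moving its boundary.

\begin{lem}\label{lem:inflate}
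Let $f\colon M\to\R^3$ be a $\C^1$ immersion with boundary $\gamma$, continuous unit normal $m$, and inward conormal $\nu$. Suppose that $f$ is locally convex on $\inte(M)$, with $m$ pointing outward, and that $\la m,N\ra\leq0$ and $N\neq-\nu$ along $\gamma$. Then $\gamma$ bounds a smooth immersion of $M$ with $K>0$.
\end{lem}
\begin{proof}
We have $N=\cos\beta\,\nu-\sin\beta\,m$ with $0\leq\beta<\pi$. So for a small constant $\epsilon>0$,
$$
\la\cos\epsilon\,m-\sin\epsilon\,\nu,\,N\ra=-\sin(\beta+\epsilon)<0.
$$
Apply Lemma \ref{lem:strip} to a smooth approximation of this normal field. We obtain a smooth strip $\Sigma_1$ with $K>0$, which issues from $\gamma$ in a direction close to $\cos\epsilon\,\nu+\sin\epsilon\,m$.

By local convexity, $(q,r)\mapsto f(q)+r\,m(q)$ is a local homeomorphism from $W:=\inte(M)\times(0,\infty)$ to $\R^3$. Use it to define Euclidean coordinates $x$ on $W$. Locally $r$ is the distance from a convex body, so it is a $\C^1$ convex function of $x$ with gradient $m$. In particular, the parallel surface $\Sigma_2:=\{r=\eta\}$ is $\C^1$.

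Dilate by $1/\eta$ about a point of $\gamma$, and let $\eta\to0$. Then $\Sigma_1$ converges to its tangent half-plane. The corresponding part of $\Sigma_2$ converges, along with its tangent planes, to the tangent half-plane of $f$ translated by $m$. The convergence is uniform along $\gamma$, and the two limits cross transversely along a line interior to both. So we may fix $\eta$ so small that $\Sigma_1$ and $\Sigma_2$ cross transversely along a closed curve $c$ which cuts off a boundary collar from each.

The portion of $\Sigma_2$ beyond its collar is compact in $W$. Near it, mollify $r$ and add a small positive multiple of $|x|^2$. This gives a smooth function with positive definite Hessian which is $\C^1$-close to $r$. Replacing $\Sigma_2$ by the $\eta$-level of this function, we may assume that $\Sigma_2$ is smooth with $K>0$. The collar of $\Sigma_1$ and the portion of $\Sigma_2$ beyond its collar form an immersed copy of $M$ bounded by $\gamma$, with a crease along $c$.

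In an immersed tubular neighborhood of $c$, this surface is $\{\max(\rho_1,\rho_2)=0\}$, where $\rho_i:=d_i+d_i^2$ and $d_i$ is the outward signed distance from $\Sigma_i$. Near $c$ the functions $\rho_i$ have positive definite Hessians and independent gradients. Replace the maximum by
$$
\tfrac12\big(\rho_1+\rho_2+\psi(\rho_1-\rho_2)\big),
$$
where $\psi$ is smooth and convex, and $\psi(t)=|t|$ outside a tiny interval about $0$. The new function has positive definite Hessian and nonzero gradient. Its zero set is therefore smooth with $K>0$, and differs from the creased surface only near $c$.
\end{proof}

\subsection{Sufficiency}
Suppose that $\gamma$ has a zipper. For each pair of arcs $I$, $\sigma(I)$ of $\Gamma-F$, form the band
$$
\Phi(t,\lambda):=(1-\lambda)\gamma(t)+\lambda\gamma(\sigma(t)),\qquad t\in I,\quad 0\leq\lambda\leq1.
$$
Let $m=m(t)$ be the vector of the chord $\{t,\sigma(t)\}$. It is orthogonal to $\Phi_t$ and $\Phi_\lambda$. Further, $\det(\Phi_t,\Phi_\lambda,m)>0$ by (F2), since $\sigma'<0$. So $\Phi$ is an immersion with normal $m$. We have $\la\Phi_{t\lambda},m\ra=\la\Phi_{\lambda\lambda},m\ra=0$, and
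$$
\la\Phi_{tt},m\ra=(1-\lambda)\la\gamma''(t),m\ra+\lambda\,\sigma'(t)^2\la\gamma''(\sigma(t)),m\ra<0.
$$
Thus the band is locally convex, with $m$ pointing outward.

By (Z2), for each $a\in F$ one end of a band converges to the side from $\gamma(a)$ to $\gamma(a^+)$ of the polygon of a face $P$. All ends of bands arise in this way. Attach the bands to the polygons along these sides. To examine the result near $P$, project it along the vector $m_P$ of that face. There are two cases.

If $\#P\geq2$, then as $t$ increases from $a$ the ends of the chord move in the directions $T(a)$ and $-T(a^+)$. By (F2) both point strictly to the right of the directed side, while the polygon lies to its left. So the nearby chords project to disjoint segments which sweep out a region adjoining that side on the right. Also $m(t)\to m_P$, since $m(t)$ is the direction of $T(t)\times(\gamma(\sigma(t))-\gamma(t))$.

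If $P=\{a\}$, then $\gamma$ projects near $a$ to a strictly convex arc. The nearby chords project to disjoint segments which fill the convex side of this arc near $a$. By Taylor's theorem, $m(t)\to B(a)=m_P$.

In both cases the union of the polygon and the adjacent ends of bands is the graph of a continuous function, over a planar region bounded by projections of chords and arcs of $\gamma$. Away from the sides of the polygon this function is smooth with nonpositive Hessian, and its gradient extends continuously. So it is $\C^1$ and locally concave.

We have thus obtained a $\C^1$ immersion of a compact connected surface $M$ with boundary $\gamma$, oriented by $m$, and with $\nu=m\times T$. By (F1), $\la m,N\ra\leq0$ and $N\neq-\nu$. So Lemma \ref{lem:inflate} applies. Finally, $M$ retracts to a graph with a vertex of degree $\#P$ for each face $P$. Hence $2\chi(M)=\sum(2-\#P)=2-4g$, and $M$ has genus $g$. This completes the proof of Theorem \ref{thm:yau}.

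\section{Examples}
Here we prove Theorem \ref{thm:sharp}. The sign of torsion does not depend on the direction of travel. So both edges of a thin ribbon about an arc with $\tau>0$ have $\tau>0$. The difficulty is to join such ribbons, since rounding off a corner in the obvious way creates vertices.

\subsection{Nodes}
A \emph{node} in a surface is a disk with finitely many arcs, or \emph{tails}, attached to its boundary. Near each point of attachment it has the form $\{b(x)\leq y\leq a(x)\}$, where $a$ and $b$ are smooth, $b<a$ for $x<0$, and $b=a$ for $x\geq0$. Elsewhere the boundary of the disk is smooth. The \emph{outline} of a node consists of the smooth arcs which enter along a tail, follow the boundary of the disk, and leave along the next tail.

\begin{prop}\label{prop:nodes}
The unit sphere contains arbitrarily small nodes of the following two kinds.
\begin{enumerate}
\item[(i)] A \emph{fork} has three tails, and $\tau>0$ on its outline. It contains a round disk which touches the outline at exactly three points, and whose plane osculates the outline at none of them.
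\item[(ii)] A \emph{tip} has one tail, along which $\tau>0$. The torsion of its outline has exactly two zeros, and they are simple.
\end{enumerate}
\end{prop}

We work in the plane. Let $c$ be a unit speed planar curve with signed curvature $\kappa$. The derivative $\kappa'$ is unchanged when the direction of $c$ is reversed. The lift $\gamma=(c,-|c|^2)$ to a paraboloid satisfies $\det(\gamma',\gamma'',\gamma''')=2\kappa'$. A projective map carries this lift to the stereographic image of $c$, and multiplies the determinant by a nonvanishing function. So, after a reflection if necessary, the torsion of the stereographic image is a positive multiple of $\kappa'$. Dilations of the plane preserve the sign of $\kappa'$, so the size of the nodes is immaterial.

The key observation is that the two sides of a cusp can be merged while keeping $\kappa'>0$.

\begin{lem}\label{lem:merge}
Let $a$, $b$ be smooth functions near $0$ whose graphs have $\kappa'>0$. Suppose that $a$, $b$, $a'$, $b'$ vanish at $0$, and $b''(0)<a''(0)$. Then for all small $x_0>0$ there is a smooth function $\tilde b$, whose graph has $\kappa'>0$, and a number $0<\epsilon<x_0$, such that $\tilde b=b$ for $x\leq-x_0$, $\tilde b<a$ for $x<\epsilon$, and $\tilde b=a$ for $x\geq\epsilon$.
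\end{lem}
\begin{proof}
A graph $y(x)$ has $\kappa'>0$ if and only if
\begin{equation}\label{eq:graph}
(1+y'^2)\,y'''>3y'y''^2.
\end{equation}
So $a'''(0)$, $b'''(0)>0$. Let $w:=a-b$ for $x\leq0$, and $w:=0$ for $x\geq0$. As a distribution,
$$
w'''=(a'''-b''')\mathbf{1}_{x<0}-\big(a''(0)-b''(0)\big)\delta_0 .
$$
Let $\rho_\epsilon$ be a mollifier which is positive exactly on $(-\epsilon,\epsilon)$, and set $y:=a-w*\rho_\epsilon$. The point mass has the favorable sign, so
$$
y'''\geq a'''-\big((a'''-b''')\mathbf{1}_{x<0}\big)*\rho_\epsilon .
$$
For $|x|\leq x_0$ and $\epsilon<x_0/2$, the right side is within $O(x_0)$ of a convex combination of $a'''(0)$ and $b'''(0)$. Meanwhile $y''=O(1)$ and $y'=O(x_0)$. So \eqref{eq:graph} holds on $[-x_0,x_0]$ when $x_0$ is small.

Let $0\leq\zeta\leq1$ be a cutoff function supported in $(-x_0,x_0)$ and equal to $1$ on $[-x_0/2,x_0/2]$. Set
$$
\tilde b:=a-\zeta\,(w*\rho_\epsilon)-(1-\zeta)\,w.
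$$
Since $w*\rho_\epsilon\to w$ smoothly where $|x|\geq x_0/2$, this function has the required properties for small $\epsilon$.
\end{proof}

We also record a stability property.

\begin{lem}\label{lem:stable}
A plane which is tangent to three arcs at noncollinear points, and osculates none of them, persists under $\C^2$-small perturbations of the arcs.
\end{lem}
\begin{proof}
An affine function close to one defining the plane has a nondegenerate critical point on each arc. The differential of the three critical values, with respect to the function, is evaluation at these three points. This is surjective, so the implicit function theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nodes}]
(i) Take an arc with curvature
$$
\kappa(t)=-1+\eta t,\qquad |t|\leq\pi/6,
$$
where $t$ is arclength. Place it so that the rotation by $2\pi/3$ about the origin carries its initial point to its final point. The arc and its two rotated copies form a closed curve. Each arc turns through the angle $-\pi/3=2\pi/3-\pi$, whatever the value of $\eta$. So consecutive arcs have opposite tangent vectors where they meet.

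For $\eta=0$ this curve bounds the gap between three mutually tangent unit circles. For small $\eta>0$ it therefore bounds a disk with three cusps as in Lemma \ref{lem:merge}, and $\kappa'=\eta>0$ on its sides. The inscribed circle persists by Lemma \ref{lem:stable}, applied on the sphere. Merging the sides at each cusp gives the fork.

(ii) Let $\rho$ be a smooth function which is $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, with $\rho''>0$ on $(-1,0)$ and $\rho''<0$ on $(0,1)$. For $\lambda$ near $3\pi/2$, consider the curve which leaves $(-3,0)$ in the direction $(1,0)$ with curvature
$$
\kappa(t)=\eta t+\rho\Big(\frac t\eta\Big)-2\rho\Big(\frac{t-\lambda}\eta\Big),\qquad -3\leq t\leq\lambda+\pi .
$$
For small $\eta>0$, $\kappa'$ has exactly two zeros. They are simple and lie near $\lambda$, and $\kappa'>0$ except between them.

As $\eta\to0$ the curve converges in $\C^1$, and smoothly away from $t=0$ and $t=\lambda$, uniformly in $\lambda$. The limit follows the $x$-axis to the origin, and then runs counterclockwise through the angle $\lambda$ on the unit circle about $(0,1)$. It ends with a clockwise arc of the unit circle about $(2\sin\lambda,1-2\cos\lambda)$. The lowest point of this last arc has height $-2\cos\lambda$, which changes sign at $\lambda=3\pi/2$.

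By the intermediate value theorem, there are $\lambda(\eta)\to3\pi/2$ for which the least vertical gap between the two strands near $(-2,0)$ is zero. The strands are then tangent, with curvatures close to $0$ and $-1$. The loop between the points of tangency bounds a disk with one cusp, and Lemma \ref{lem:merge} turns it into a tip.
\end{proof}

\subsection{Edges}
Next we connect the nodes by arcs of positive torsion, with prescribed knotting and framing. Approximation by curves of positive torsion is an instance of convex integration, compare \cite{GR}. Closed curves with nonvanishing torsion and any self-linking number were found by Aicardi \cite{aicardi}. We need to control the isotopy class and the framing together, relative to the ends.

\begin{prop}\label{prop:edge}
Let $c\subset\R^3$ be a smooth embedded arc with a unit normal field $n$. Suppose that $\tau>0$ and $\la n,N\ra<0$ near its ends. Then there is an isotopy, fixed near the ends and confined to any given neighborhood of $c$, which carries $c$ to an arc with $\tau>0$, and carries $n$ to a field which is homotopic, relative to the ends, to a normal field with $\la n,N\ra<0$.
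\end{prop}
\begin{proof}
(\emph{Step 1}) Consider a graph $(x,u(x))$ with $u\colon[0,\delta]\to\mathbf{C}$, and let $w:=u''$. Then $\tau>0$ means that $w\neq0$ and $(\arg w)'>0$. Suppose that this holds at both ends, and that $|w|\leq L$. Put $\xi:=x/\delta$, and
$$
\mu(w):=\int_0^1(w,\xi w)\,d\xi\in\mathbf{C}^2 .
$$
Choose smooth functions $0<r\leq L$ and $\phi$, with $\phi'>0$, such that $re^{i\phi}=w$ near the ends, and $e^{i\phi}=e^{12\pi i\xi}$ on the middle third of the interval.

The vectors $\mu(\rho\, e^{12\pi i\xi})$, where $\rho\geq0$ is smooth and supported in the middle third, form a convex cone. If it were not all of $\mathbf{C}^2$, then $\operatorname{Re}\big((a+b\xi)e^{12\pi i\xi}\big)\geq0$ on the middle third, for some $(a,b)\neq0$. This is impossible: the exponential makes two full turns, while the argument of $a+b\xi$ either varies by less than $\pi$, or is constant on each side of a zero.

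Using fixed functions $\rho$ which represent a real basis of $\mathbf{C}^2$ and its negative, we obtain $\tilde w=(r+\rho)e^{i\phi}$ with $\mu(\tilde w)=\mu(w)$ and $|\tilde w|=O(L)$. Integrating twice gives a graph $\tilde u$ with $\tau>0$, which agrees with $u$ near both ends, and satisfies $|\tilde u'-u'|=O(L\delta)$. These bounds do not depend on $\phi$.

(\emph{Step 2}) Suppose that $\tau>0$ on finitely many closed subarcs of $c$, which cover its ends. Divide the rest of $c$ into arcs of length at most $\delta$. Make $\tau>0$ at the division points by a $\C^2$-small perturbation. Each arc is a graph over a tangent line, with $L$ independent of $\delta$. By Step 1, $c$ may therefore be $\C^1$-approximated by arcs with $\tau>0$ which keep the given subarcs. Close approximations are isotopic to $c$.

For an arc with $\tau>0$ obtained from $c$ by an isotopy, define its \emph{twist} as the number of right-handed turns of $-N$ relative to the transported field $n$. We must make the twist zero. Applying Step 1 to a very short subarc raises the twist by the number of turns added to $\arg w$, and this may be any sufficiently large integer. So it suffices to show that the twist can be lowered by any positive integer $k$, through a change away from that subarc.

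(\emph{Step 3}) Let $\omega$ be a smooth nonincreasing function on $[0,\infty)$ which is $1$ near $0$, vanishes beyond some $t_0$, and satisfies $\omega''+\omega\geq0$. To get one, take a step which is convex where $\omega\leq1/2$, and stretch it until $|\omega''|\leq1/2$. Fix $\ell>2t_0$.

Before applying Step 2, push out a small finger of $c$ and twist it, so that the following holds in suitably rescaled right-handed coordinates. The cylinder
$$
Z:=\{x^2+y^2\leq4,\ -1\leq z\leq\ell\}
$$
meets $c$ in a single subarc. This subarc descends along the axis, turns around in $\{z<0\}$, and ascends along the helix $(\cos t,\sin t,t)$, $0\leq t\leq\ell$. Now apply Step 2, keeping the helix. The descending strand remains a graph over the axis, and stays close to it.

Put $\ell':=\ell+2\pi k$. Since $2t_0<\ell<\ell'$, there is $0<\lambda<1$ for which
$$
q(t):=1-\lambda+\lambda\big(\omega(t)+\omega(\ell'-t)\big)
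$$
has integral $\ell$ over $[0,\ell']$. Replace the helix by
$$
\Big(\cos t,\ \sin t,\ \int_0^tq\Big),\qquad 0\leq t\leq\ell'.
$$
The new coil agrees with the old one near its ends, and rises monotonically. The determinant of its first three derivatives is $q''+q>0$.

Let $t(z)$ be the parameter of the new coil at height $z$. Set $\psi(z):=t(z)-z-2\pi k$, and extend it by $-2\pi k$ for $z<0$. Note that $\psi=0$ near $z=\ell$. Gradually rotating each level of $Z$ through the angle $\psi(z)$ is an isotopy of $c\cap Z$. It returns the portion in $\{z\leq0\}$ to its place, and takes the old coil to the new one. We then move the descending strand back to its original position by horizontal translations.

On the coils this isotopy preserves the radial normal field, which has positive inner product with $-N$ on both. On the descending strand $N$ is unchanged, while the transported framing has gained $k$ right-handed turns, since $\psi$ increases by $2\pi k$. Hence the twist has dropped by $k$.
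\end{proof}

\subsection{Correcting the curvature}
The last ingredient makes the curvature exactly constant. Fix $0<\alpha<1$.

\begin{lem}\label{lem:K}
Let $\Sigma\subset\R^3$ be a smooth compact connected surface with $\p\Sigma\neq\emptyset$ and $K>0$. Let $K_j$ be smooth functions converging to $K$ in $\C^{2,\alpha}$. Then, for large $j$, there are functions $u_j\to0$ in $\C^{4,\alpha}(\Sigma)$, smooth in the interior, whose normal graphs over $\Sigma$ have curvature $K_j$.
\end{lem}
\begin{proof}
The curvature of the normal graph defines a $\C^1$ map from a neighborhood of $0$ in $\C^{4,\alpha}$ to $\C^{2,\alpha}$. Its derivative $\mathcal{L}$ at $0$ is a second order operator with smooth coefficients, which is elliptic since $K>0$. We claim that $\mathcal{L}$ is onto.

By the Fredholm theory of the Dirichlet problem, the image of $\mathcal{L}$ contains the $L^2$-annihilator of the finite dimensional space of solutions of $\mathcal{L}^*v=0$, $v|_{\p\Sigma}=0$. So if $\mathcal{L}$ is not onto, some such $v\neq0$ is orthogonal to $\mathcal{L}u$ for every $u$. Green's formula then shows that the normal derivative of $v$ also vanishes on $\p\Sigma$. Thus $v\equiv0$ by unique continuation, which is a contradiction.

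A $\C^1$ map of Banach spaces is open at any point where its derivative is onto \cite{graves}. This gives $u_j$, and elliptic regularity gives their smoothness.
\end{proof}

\subsection{Assembling the surface}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The surface $M$ is a regular neighborhood of a graph with $s$ vertices of degree $1$ and $s-2\chi(M)$ vertices of degree $3$. Indeed we may start with a segment, a circle, or a trivalent spine, according to whether $\chi(M)$ is positive, zero, or negative, and then attach pendant edges.

After an isotopy, $M$ coincides near each vertex with a small piece of a unit sphere, whose outward normal agrees with a fixed unit normal $n$ of $M$. Place a tip or a fork in each piece, so that the edges of the graph prolong the tails. If the graph is a circle, use instead one spherical piece in which the circle has $\tau>0$. Let $X$ be the union of the nodes and edges.

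By Proposition \ref{prop:edge}, after a further isotopy we have $\tau>0$ and $\la n,N\ra<0$ along all edges. The outline of $X$ consists of smooth closed curves which traverse each edge twice. Their torsion has two simple zeros on each tip, and no others.

Apply Lemma \ref{lem:strip} along each edge. By uniqueness, the three coefficients agree with those of the spheres near the ends of the edge. So a cutoff in $t$ joins the strips to the spherical pieces without changing these coefficients. We obtain a smooth compact embedded surface $\Sigma$ with $K>0$, which contains $X$ in its interior. Here $K=1$ near the nodes, and $K=1+O(v^3)$ along the edges. Since $\Sigma$ and $M$ coincide near the nodes and are tangent along the edges, a regular neighborhood of $X$ in $\Sigma$ is isotopic to $M$.

Let $\zeta$ be a smooth function which vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Set $K_j:=1+\zeta(jv)(K-1)$ on the strips, and $K_j:=1$ on the spherical pieces. Then $K_j-K$ is bounded in $\C^3$ and tends to $0$ in $\C^2$, so $K_j\to K$ in $\C^{2,\alpha}$. By Lemma \ref{lem:K}, an arbitrarily $\C^4$-small perturbation of $\Sigma$ has $K\equiv1$ near $X$. It remains embedded, and the torsion of the outline still has exactly $2s$ zeros, all simple.

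Let $M_\epsilon$ be the closed $\epsilon$-neighborhood of $X$ in the perturbed surface. Locally $X$ is a smooth domain or a set $\{b(x)\leq y\leq a(x)\}$. So for small $\epsilon$, $M_\epsilon$ is a smooth regular neighborhood of $X$, bounded by the outer parallel curves of the outline. These converge smoothly to the outline as $\epsilon\to0$. Hence $M_\epsilon$ is isotopic to $M$, it has $K\equiv1$, and its boundary torsion has exactly $2s$ zeros, all simple. When $s=0$ the torsion is positive.

It remains to count the caps. By Lemma \ref{lem:stable} and Proposition \ref{prop:G}(ii), the round disk in each fork gives a cap of $M_\epsilon$ which meets the boundary in three noncollinear points. Any larger cap would have the same height function, so this cap is maximal. Thus $\cT\geq s-2\chi(M)$, and Theorem \ref{thm:main} yields
$$
2s=\cV\geq2\cS\geq2\cT+4\chi(M)\geq2s.
$$
So equality holds throughout.
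\end{proof}

\begin{note}
The simplest closed curve without vertices produced by this construction bounds a punctured torus. It consists of two forks joined by three thin ribbons.
\end{note}

\end{document}
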